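\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{de}[lem]{Definition}
\newtheorem{mainthm}{Theorem}
\newtheorem{hyps}{Hypotheses}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\pts}{\mathsf{P}}
\newcommand{\qpts}{\mathsf{Q}}
\newcommand{\spts}{\mathsf{S}}
\newcommand{\ypts}{\mathsf{Y}}
\newcommand{\zpts}{\mathsf{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\dpl}{d_{\mathrm{PL}}}
\newcommand{\gpl}{g_{\mathrm{PL}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Del}{Del}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}

\title{Delaunay triangulation of manifolds\\ from coarser samples and smaller perturbations}
\author{Claude}
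\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a net on a compact Riemannian $m$-manifold can be perturbed so that its Delaunay complex triangulates the manifold, provided the sampling radius $\eps$ is at most a quarter of the injectivity radius and $\eps\sqrt\Lambda\le 2^{-O(m)}m^{-m/4}$, where $\Lambda$ bounds the sectional curvatures. The previous requirement was $\eps\sqrt\Lambda\le 2^{-\Theta(m^3)}$. The simplices have thickness and protection at least $2^{-O(m)}m^{-m/2}$, which also improves the bound $2^{-O(m^2)}$ known for the flat torus. Under a sampling condition that is still of the form $2^{-O(m\log m)}$, the complex carries a piecewise flat metric close to the Riemannian one, and is Delaunay for that metric too.

In a fixed dimension it suffices to move each point by $O(\Lambda\eps^3)$. We prove that this order is optimal in every dimension $m\ge3$.
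\end{abstract}

\tableofcontents

\section{Introduction}

We give a perturbation algorithm that produces Delaunay triangulations of Riemannian manifolds. It works with much coarser samples than were previously known to suffice, and the displacement it needs is of the smallest possible order in the sampling radius.

In dimension $m\ge3$, the Delaunay complex of a dense and well separated sample need not be a manifold \cite{BDGM}. Boissonnat, Dyer and Ghosh \cite{BDG}, building on their Euclidean results \cite{BDGstab,BDGpert}, showed that this can be repaired by moving the points. Their main result \cite[Theorem~3]{BDG} applies to a $(\mu_0,\eps)$-net on a manifold $\M$ with sectional curvatures bounded in absolute value by $\Lambda$. It moves each point by at most $\rho_0\eps$, where $\rho_0\le\mu_0/5$, and it requires $\eps\le\inj(\M)/4$ and
\begin{equation}\label{eq:old}
\eps\sqrt\Lambda\le 2^{-6}\,\Gamma^{2m+1},\qquad\text{where}\quad
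\Gamma=\rho_0\,m^{-3/2}\Big(\frac{\mu_0}{2}\Big)^{5m^2+5m+21}.
\end{equation}
For fixed $\mu_0$ and $\rho_0$, this asks for $\eps\sqrt\Lambda\le2^{-\Theta(m^3)}$, and the guaranteed thickness and protection of the simplices are also $2^{-\Theta(m^3)}$. On a fixed manifold, it asks for a perturbation radius of order $\eps^{1+1/(2m+1)}$.

The same authors later used the Lov\'asz local lemma to obtain protection $\rho_0(\mu_0/2)^{O(m^2)}\eps$ on the flat torus \cite{BDGlll}. To our knowledge this is the best previous bound for perturbations of an arbitrary net. Attali and Lieutier \cite{AL} apply the local lemma in a similar way to a Delaunay-like complex on submanifolds. The exponent $m^2$ comes from a union bound over all simplices that can be formed from the $2^{O(m)}$ neighbours of a point. Special point sets in $\R^m$ do much better: one family of Coxeter triangulations has protection of order $m^{-2}$ \cite{CKW}.

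We avoid the union bound over simplices by estimating, at a fixed location, the probability that $m+2$ sample points are almost tied for nearest. The idea comes from the exponentially shifted clusterings of Miller, Peng and Xu \cite{MPX}, which Filtser \cite{Fil} combined with the local lemma to limit the number of clusters that meet a small ball. Those constructions attach random weights to the points. Here the points themselves must move, and the number of ties must be brought down to exactly $m+1$. We use a log-Lipschitz perturbation density, as in the smoothed analysis of the simplex method \cite{DH}.

Section~\ref{sec:strategy} introduces the genericity condition that the algorithm enforces. Section~\ref{sec:overview} describes the algorithm and states the results, and Section~\ref{sec:details} contains the remaining proofs.

\paragraph{Contributions}
The main result is Theorem~\ref{thm:riem}. It compares with earlier work as follows. In the first three rows $\mu_0$ and $\rho_0$ are fixed, and in the last row $\M$ and $\mu_0$ are fixed.
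\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
 & Previously & Here\\
\hline
$\eps\sqrt\Lambda$ for a Delaunay triangulation & $2^{-\Theta(m^3)}$ & $2^{-O(m)}m^{-m/4}$\\
$\eps\sqrt\Lambda$ for a self-Delaunay one & $2^{-\Theta(m^3)}$ & $2^{-O(m)}m^{-3m/4}$\\
Thickness, and protection divided by $\eps$ & $2^{-\Theta(m^3)}$; flat case $2^{-O(m^2)}$ & $2^{-O(m)}m^{-m/2}$\\
Perturbation radius for a triangulation & $O(\eps^{1+1/(2m+1)})$ & $O(\eps^3)$\\
\hline
\end{tabular}
\end{center}
Theorem~\ref{thm:lower} shows that the last entry is optimal. We do not know whether the dependence on $m$ in the other entries is optimal. Theorems~\ref{thm:pert} and~\ref{thm:complex} give a manifold Delaunay complex, with the same quality bounds, for any metric that is close to Euclidean at the single scale $\eps$. Unlike \cite{BDG}, we treat only a constant sampling radius.

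\section{The perturbation strategy}\label{sec:strategy}

\paragraph{Thickness and protection}
Let $\pts$ be a finite subset of a metric space $(\M,d)$. We write $B_\M(x,r)$ for open balls in $\M$ and $B(x,r)$ for open balls in $\R^m$. The set $\pts$ is \emph{$r$-dense} if $d(x,\pts)<r$ for all $x\in\M$, and \emph{$s$-separated} if distinct points of $\pts$ are at distance at least $s$. A \emph{$(\mu_0,\eps)$-net} is an $\eps$-dense, $\mu_0\eps$-separated set. An \emph{$r$-perturbation} $\pts'$ of $\pts$ replaces each $p$ by a point $p'$ with $d(p,p')\le r$.

A point $c$ is a \emph{Delaunay centre} of $\sigma\subseteq\pts$ if $d(c,p)=d(c,\pts)$ for all $p\in\sigma$. The subsets that have a Delaunay centre form the abstract simplicial complex $\Del(\pts)$. We call $\sigma\in\Del(\pts)$ \emph{$\delta$-protected} if $d(c,q)>d(c,\pts)+\delta$ for every Delaunay centre $c$ of $\sigma$ and every $q\in\pts\setminus\sigma$. The \emph{thickness} of a Euclidean $m$-simplex is its smallest altitude divided by $m$ times its longest edge length.

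\paragraph{Crowded points}
The algorithm never examines a simplex. It enforces the following condition, in which $m$ is the dimension of $\M$.

\begin{de}[Crowded point]
A point $x\in\M$ is \emph{$\delta$-crowded} for $\pts$ if at least $m+2$ points $p\in\pts$ satisfy $d(x,p)\le d(x,\pts)+\delta$. The set $\pts$ is \emph{$\delta$-uncrowded} if no point of $\M$ is $\delta$-crowded.
\end{de}

Equivalently, de Silva's $\delta$-relaxed Delaunay complex \cite{dS}, which is also used in \cite{BDGlll}, has dimension at most $m$. Every Delaunay $m$-simplex of a $\delta$-uncrowded set is $\delta$-protected.

This condition is useful for two reasons. First, crowded points are rare. After a suitable random perturbation, a fixed point is $\delta$-crowded with probability about $(\kappa\delta)^{m+1}$, where $\kappa$ depends only logarithmically on the number of nearby sample points. A crowded point is surrounded by a volume $\delta^m$ of almost crowded ones, so one factor of $\delta$ is left over for the local lemma.

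Second, the condition tolerates metric errors of order $\delta$, with no loss from thin simplices. As in sliver exudation \cite{CDEFT}, we consider small weights on the sample points. If the set is uncrowded, no choice of small weights creates a tie between $m+2$ points, so the weighted Delaunay triangulation does not depend on the weights. A metric error is just a system of weights that varies with the location.

\section{Overview and main results}\label{sec:overview}

We first work in a metric space with approximately isometric charts, and then specialise to Riemannian manifolds. Throughout, $m\ge2$.

\subsection{The setting and input data}\label{sec:input}

\begin{hyps}[Charts]\label{hyp:charts}
The space $(\M,d)$ is a compact metric space, $\eps>0$, and $0\le\xi_0\le1/100$. For each $z\in\M$ there is a set $W_z\supseteq B_\M(z,2.9\eps)$ and a homeomorphism $\varphi_z\colon W_z\to B(0,3\eps)\subset\R^m$ such that $\varphi_z(z)=0$ and
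\[
\Big|\min\{d(x,y),2\eps\}-\min\{|\varphi_z(x)-\varphi_z(y)|,2\eps\}\Big|\le\xi_0\eps
\qquad\text{for all }x,y\in W_z .
\]
\end{hyps}

In particular, if either of the two distances is less than $1.9\eps$, then they differ by at most $\xi_0\eps$. We use this without comment.

\begin{hyps}[Parameters]\label{hyp:param}
The set $\pts\subset\M$ is a $(\mu_0,\eps)$-net, $0<\mu_0\le1$, and $0<\rho_0\le\mu_0/5$. With $\lambda=\ln(32/\mu_0)$, define
\begin{equation}\label{eq:param}
\begin{gathered}
\delta_1=\Big(\frac{\rho_0}{2^{19}\lambda\sqrt m}\Big)^{m+1},\qquad
\delta_2=\rho_0\Big(\frac{\mu_0}{8}\Big)^{(m+1)(m+7)},\\
\delta_0=\max\{\delta_1,\delta_2\},\qquad \theta=\mu_0\delta_0 .
\end{gathered}
\end{equation}
We require $\xi_0\le\theta/40$.
\end{hyps}

The term $\delta_1$ gives the improved dependence on the dimension. The term $\delta_2$ has the same form as the flat bound of \cite{BDGlll}, and leads to the optimal perturbation radius.

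In the algorithm, the lemmas and the proofs of Theorems~\ref{thm:pert}--\ref{thm:riem}, we rescale so that $\eps=1$. We put $\delta=2\delta_0$. Since $1\le\lambda\le4/\mu_0$, the definitions give
\begin{equation}\label{eq:small}
\xi_0\le\frac{\delta}{80},\qquad \delta\le\frac{\mu_0\rho_0}{100\,m^2\lambda}.
\end{equation}

\paragraph{Packing}
If $7\xi_0\le s\le1$, then $\varphi_z$ maps an $s$-separated subset of $W_z$ to a $(6s/7)$-separated subset of $B(0,3)$. Comparing volumes, we find that
\begin{equation}\label{eq:pack}
\text{an $s$-separated subset of $W_z$ has at most $(1+7/s)^m$ points.}
\end{equation}
In particular, $W_z$ contains at most $N=(8/\mu_0)^m$ points of $\pts$.

\paragraph{The algorithm}
Independently for each $p\in\pts$, draw $X_p\in B(0,\rho_0/2)$ with density proportional to
\[
\exp\big(-4m\lambda|x|/\rho_0\big),
\]
and set $p'=\varphi_p^{-1}(X_p)$. Then $d(p,p')\le\rho_0/2+\xi_0\le\rho_0$, so $\pts'$ is always $(3\mu_0/5)$-separated and $(6/5)$-dense.

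Fix a maximal $1$-separated set $\zpts\subset\M$ and a finite $(\delta_0/2)$-dense set $\ypts\subset\M$ of test points. For $z\in\zpts$ let $\pts_z=\pts\cap B_\M(z,5/2)$, and let $E_z$ be the event that some point of $\ypts\cap B_\M(z,1)$ is $\delta$-crowded for $\pts'$. As long as some $E_z$ occurs, the algorithm picks one such $z$ and redraws $X_p$ for all $p\in\pts_z$.

\subsection{Outline of the analysis}\label{sec:outline}

The main estimate is proved in Sections~\ref{sec:ties} and~\ref{sec:crowding}.

\begin{lem}[Crowding is unlikely]\label{lem:crowd}
Under Hypotheses~\ref{hyp:charts} and~\ref{hyp:param}, $\Pr(E_z)\le e^{-1}176^{-m}$ for every $z\in\zpts$.
\end{lem}

We combine it with the theorem of Moser and Tardos \cite{MT}, in the following form. Suppose each of $n$ events is determined by a subset of a finite family of independent variables, shares variables with at most $D-1$ other events, and has probability at most $1/(eD)$, where $D\ge2$. Then repeatedly redrawing the variables of an event that occurs leads to an outcome in which none occurs, after an expected number of steps at most $n/(D-1)$.

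If $p\notin\pts_z$ and $x\in B_\M(z,1)$, then $d(x,p')>1.3>d(x,\pts')+\delta$. So $E_z$ is determined by the $X_p$ with $p\in\pts_z$. By \eqref{eq:pack}, $\pts_z$ is covered by at most $22^m$ balls of radius $1/3$. If $\pts_{z'}$ meets $\pts_z$, then $z'$ is within $5/2+1/3<2.9$ of the centre of one of these balls. By \eqref{eq:pack} again, there are at most $22^m8^m=176^m$ such $z'\in\zpts$, including $z$. Similarly $\#\zpts\le8^m\,\#\pts$. Thus the theorem applies with $D=176^m$.

If a point $x$ is $\delta_0$-crowded, then a test point within $\delta_0/2$ of $x$ is $2\delta_0$-crowded, and some $E_z$ occurs. This proves our first result.

\begin{mainthm}[Uncrowded perturbation]\label{thm:pert}
Under Hypotheses~\ref{hyp:charts} and~\ref{hyp:param}, the algorithm stops after an expected number of redrawing steps at most $\#\pts$. Its output $\pts'$ is a $\delta_0\eps$-uncrowded $\rho_0\eps$-perturbation of $\pts$.
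\end{mainthm}

Next we compare the Delaunay complex of an uncrowded set $\spts\subset\M$ with Euclidean ones. For $z\in\M$, we identify the points of $\spts\cap W_z$ with their images under $\varphi_z$. Consider the $m$-dimensional cells of the Euclidean Delaunay subdivision of $\varphi_z(\spts\cap W_z)$ that contain the origin, and let $\T_z$ be the family of their vertex sets. The device of considering such a family at every point of the manifold, and not only at the sample points, is due to Attali and Lieutier \cite{AL}. In Section~\ref{sec:stability} we prove:

\begin{lem}[Stable stars]\label{lem:stable}
Assume Hypotheses~\ref{hyp:charts} with $\eps=1$. Let $\spts$ be $(\mu_0/2)$-separated, $(5/4)$-dense and $\gamma$-uncrowded, where $0<\mu_0\le1$, $0<\gamma\le1/10$ and $\xi_0\le\mu_0\gamma/40$. Then for every $z\in\M$:
\begin{enumerate}[label=(\roman*)]
\item The members of $\T_z$ are non-degenerate $m$-simplices with edges shorter than $2.6$, and their convex hulls cover a neighbourhood of $0$.
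\item Each $\sigma\in\T_z$ belongs to $\Del(\spts)$, and has a Delaunay centre $c\in W_z$ with $|\varphi_z(c)|<1.3$.
\item If $\tau\in\Del(\spts)$ has a Delaunay centre in $B_\M(z,5/4)$ and $0\in\conv\varphi_z(\tau)$, then $\tau$ is a face of a member of $\T_z$.
\item If $\sigma\in\T_z$ and $\sum_{q\in\sigma}a_q=0$, then
$\big|\sum_{q\in\sigma}a_q\varphi_z(q)\big|\ge\frac{\mu_0\gamma}{26}\sum_{q\in\sigma}|a_q|$.
\end{enumerate}
\end{lem}

Take $z=p\in\spts$. Every member of $\T_p$ has $p$ as a vertex, because its circumscribing ball is empty. Every Delaunay simplex containing $p$ satisfies the hypothesis of (iii). Together with (ii), this shows that
\begin{equation}\label{eq:star}
\text{the star of $p$ in $\Del(\spts)$ consists of the members of $\T_p$ and their faces.}
\end{equation}
By (i), this star is linearly embedded in $\R^m$ as a neighbourhood of $p$, so $\Del(\spts)$ is a piecewise linear manifold. An altitude of $\sigma\in\T_p$ is the length of a vector as in (iv) with one coefficient equal to $1$, so it is at least $\mu_0\gamma/13$. Taking $\spts=\pts'$ and $\gamma=\delta_0$, we obtain:

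\begin{mainthm}[Manifold Delaunay complex]\label{thm:complex}
Under Hypotheses~\ref{hyp:charts} and~\ref{hyp:param}, $\Del(\pts')$ is a piecewise linear $m$-manifold whose $m$-simplices are $\delta_0\eps$-protected. The star of each $p\in\pts'$ is its Euclidean Delaunay star in the chart $\varphi_p$, and in that chart its $m$-simplices have thickness at least $\theta/(34m)$.
\end{mainthm}

\subsection{The Riemannian setting}\label{sec:riem}

On a Riemannian manifold, normal coordinates satisfy Hypotheses~\ref{hyp:charts} with $\xi_0=8\Lambda\eps^2$. We map the complex to $\M$ by Riemannian centres of mass, following Dyer, Vegter and Wintraecken \cite{DVW}. Their general criterion requires $\Lambda\eps^2$ to be small compared with the square of the thickness. In Section~\ref{sec:bary} we use Lemma~\ref{lem:stable} instead, and obtain a homeomorphism under a condition that is linear in $\theta$.

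\begin{mainthm}[Riemannian Delaunay triangulation]\label{thm:riem}
Let $\M$ be a compact connected Riemannian $m$-manifold without boundary, with sectional curvatures bounded in absolute value by $\Lambda$. Let $\pts\subset\M$ be a $(\mu_0,\eps)$-net with $0<\mu_0\le1$, let $0<\rho_0\le\mu_0/5$, and define $\delta_0$ and $\theta$ by \eqref{eq:param}. Suppose that
\[
\eps\le\frac{\inj(\M)}4\qquad\text{and}\qquad\Lambda\eps^2\le2^{-9}\theta .
\]
Then the algorithm produces a $\rho_0\eps$-perturbation $\pts'$ of $\pts$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The conclusions of Theorems~\ref{thm:pert} and~\ref{thm:complex} hold with $\varphi_z=\exp_z^{-1}$, and the centre of mass map $H\colon|\Del(\pts')|\to\M$ is a homeomorphism.
\item If $\Lambda\eps^2\le2^{-16}\theta^2$, then the geodesic edge lengths define a piecewise flat metric $\dpl$ on $|\Del(\pts')|$, and
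\[
\big|d(H(x),H(y))-\dpl(x,y)\big|\le\frac{2^{15}\Lambda\eps^2}{\theta^2}\,\dpl(x,y)\qquad\text{for all }x,y.
\]
\item If $\Lambda\eps^2\le2^{-24}\theta^3$, then $\Del(\pts')$ is also the Delaunay complex of its vertices for the metric $\dpl$.
\end{enumerate}
\end{mainthm}

\paragraph{Dependence on the dimension}
For fixed $\mu_0$ and $\rho_0$ we have $\theta\ge\mu_0\delta_1=2^{-O(m)}m^{-m/2}$. This gives the first three rows of the table in the introduction.

The new conditions are weaker than \eqref{eq:old} for all $m\ge2$, $\mu_0\le1$ and $\rho_0$. Indeed, $3(m+1)(m+7)+4\le m(5m^2+5m+21)$, so $\theta\ge\mu_0\delta_2\ge16\,\Gamma^m$. Hence \eqref{eq:old} implies $\Lambda\eps^2\le2^{-12}\Gamma^{3m}\le2^{-24}\theta^3$. The distortion in (b) is also smaller than the bound $2^8\Lambda\eps^2\Gamma^{-2m}$ of \cite[Theorem~3]{BDG}.

\paragraph{The size of the perturbation}
Since $\theta\ge\mu_0\delta_2$, part (a) applies with the perturbation radius
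\[
\rho_0\eps=\frac{2^9}{\mu_0}\Big(\frac8{\mu_0}\Big)^{(m+1)(m+7)}\Lambda\eps^3
\]
as soon as $\eps$ is small enough and $\Lambda>0$. The order $\eps^3$ cannot be improved.

\begin{mainthm}[Cubic perturbations are necessary]\label{thm:lower}
Let $m\ge3$, and let $\M$ be the product of the unit sphere $S^2$ and the flat torus $\R^{m-2}/\mathbb Z^{m-2}$, so that $\Lambda=1$. For every sufficiently small $\eps$ there is a $(1/4,\eps)$-net $\pts\subset\M$ such that no $10^{-7}\eps^3$-perturbation $\pts'$ of $\pts$ has $|\Del(\pts')|$ homeomorphic to $\M$.
\end{mainthm}

The proof, in Section~\ref{sec:lower}, uses the configuration of Boissonnat, Dyer, Ghosh and Martynchuk \cite{BDGM}. They showed that the obstruction survives perturbations of some unspecified positive size. What we add is the order of that size.

\section{Details of the analysis}\label{sec:details}

Hypotheses~\ref{hyp:charts} and~\ref{hyp:param} are in force in Sections~\ref{sec:ties} and~\ref{sec:crowding}.

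\subsection{Near ties}\label{sec:ties}

Put $\kappa=5m\lambda/\rho_0$. We need only one property of the perturbation law.

\begin{lem}[Slow growth]\label{lem:growth}
Let $X$ have the law of the $X_p$, let $a\in\R^m$, and let $F(t)=\Pr(|X-a|\le t)$. For $t\ge\rho_0$ and $s\ge0$,
\[
F(t+s)-F(t)\le(e^{\kappa s}-1)\Big(F(t)+\frac1N\Big).
\]
\end{lem}

\begin{proof}
Let $L=4m\lambda/\rho_0$, let $\tilde X$ have density proportional to $e^{-L|x|}$ on all of $\R^m$, and let $\tilde F(t)=\Pr(|\tilde X-a|\le t)$. The homothety with centre $a$ that maps $B(a,t)$ onto $B(a,t+s)$ moves each point of $B(a,t)$ by at most $s$. Hence
\[
\tilde F(t+s)\le(1+s/t)^me^{Ls}\tilde F(t)\le e^{\kappa s}\tilde F(t).
\]
By scaling, $\mathbb E\,e^{L|\tilde X|/2}=2^m$. So Markov's inequality gives
\[
\zeta:=\Pr(|\tilde X|\ge\rho_0/2)\le2^me^{-m\lambda}=(\mu_0/16)^m\le\frac1{2N}.
\]
The law of $X$ is that of $\tilde X$ conditioned on $|\tilde X|<\rho_0/2$. Therefore $\tilde F(t)\le(1-\zeta)F(t)+\zeta$, and
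\[
F(t+s)-F(t)\le\frac{\tilde F(t+s)-\tilde F(t)}{1-\zeta}\le(e^{\kappa s}-1)\Big(F(t)+\frac{\zeta}{1-\zeta}\Big).\qedhere
\]
\end{proof}

Let $0<s\le r$. We say that numbers $D_1,\dots,D_n$ have an \emph{$(s,r)$-tie} if there is a set $I$ of $m+2$ indices such that $t=\min_{i\in I}D_i$ satisfies
\[
t\ge\rho_0+r,\qquad\max_{i\in I}D_i\le t+s,\qquad\min_{1\le j\le n}D_j\ge t-r .
\]
The next bound contains no factor for the number of choices of $I$.

\begin{lem}[Probability of a tie]\label{lem:tie}
Let $D_j=|X_j-a_j|$ for $1\le j\le n$, where $n\le N$, the $a_j\in\R^m$ are fixed, and the $X_j$ are independent copies of $X$. If $\kappa r\le1/2$, then an $(s,r)$-tie has probability at most $15(11\kappa s)^{m+1}$.
\end{lem}

\begin{proof}
Let $F_j$ be the distribution function of $D_j$, and let $u=1+\sum_jF_j$. This function is continuous and non-decreasing. Summing Lemma~\ref{lem:growth} over $j$ gives, for $t\ge\rho_0+r$,
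\begin{equation}\label{eq:u}
u(t+s)-u(t)\le2\kappa s\,u(t),\qquad u(t-r)\ge e^{-\kappa r}u(t)\ge u(t)/2 .
\end{equation}
Single out an index $j\in I$ with $D_j=t$, and let $J=I\setminus\{j\}$. By independence, the probability of a tie is at most
\[
\sum_j\int_{\rho_0+r}^\infty\ \sum_{\substack{J\not\ni j\\ \#J=m+1}}\ \prod_{i\in J}\big(F_i(t+s)-F_i(t)\big)\prod_{l\notin J\cup\{j\}}\big(1-F_l(t-r)\big)\,dF_j(t).
\]
The last product omits $m+2$ indices, so it is at most $e^{m+3-u(t-r)}$. The sum over $J$ of the first product is at most $(u(t+s)-u(t))^{m+1}/(m+1)!$. Using \eqref{eq:u} and $\sum_jdF_j=du$, we bound the whole expression by
\[
e^{m+3}(2\kappa s)^{m+1}\int_0^\infty\frac{u^{m+1}e^{-u/2}}{(m+1)!}\,du=2e^2(4e\kappa s)^{m+1}\le15(11\kappa s)^{m+1}.\qedhere
\]
\end{proof}

\subsection{The probability of crowding}\label{sec:crowding}

We prove two bounds on $\Pr(E_z)$, one for each term in the definition of $\delta_0$. Both use
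\begin{equation}\label{eq:ball}
\vol B(0,4/3)\le(4/3)^m(2\pi e/m)^{m/2}\le(6/\sqrt m)^m,
\end{equation}
and both start from the following description of $E_z$.

Suppose $x\in B_\M(z,1)$ is $\delta$-crowded, and let $R=d(x,\pts')<6/5$. There are distinct $p_1,\dots,p_{m+2}\in\pts_z$ with $R\le d(x,p_i')\le R+\delta$. The separation of $\pts'$ gives $R\ge3\mu_0/10-\delta$. Put $y_0=\varphi_z(x)$, $q_i=\varphi_z(p_i')$ and $\ell_i=|y_0-q_i|$. By \eqref{eq:small},
\begin{equation}\label{eq:ell}
|y_0|\le1+\xi_0,\qquad \frac{\mu_0}4\le R-\xi_0\le\ell_i\le R+\delta+\xi_0\le\frac54 .
\end{equation}

\begin{lem}[Averaging over centres]\label{lem:A}
We have
\[
\Pr(E_z)\le\frac52\sqrt m\,\delta\Big(\frac{1650\,\lambda\sqrt m}{\rho_0}\Big)^{m+1}.
\]
\end{lem}

\begin{proof}
Let $s=5\delta$ and $r=5\sqrt m\,\delta$. By \eqref{eq:small}, $\kappa r\le1/2$. For $y\in B(0,4/3)$ put $x_y=\varphi_z^{-1}(y)$, and let $\Theta(y)$ be the event that the numbers
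\[
D_p=|X_p-\varphi_p(x_y)|,\qquad p\in\pts\cap B_\M(x_y,3/2),
\]
have an $(s,r)$-tie. There are at most $N$ of these numbers, so Lemma~\ref{lem:tie} gives
\[
\Pr(\Theta(y))\le15\,(275\,m\lambda\delta/\rho_0)^{m+1}.
\]
Each $D_p$ differs from $d(x_y,p')$ by at most $\xi_0$.

Suppose $E_z$ occurs. We claim that $\Theta(y)$ then occurs for a set of $y$ of volume at least $\delta^m$. Let $A$ be the $(2m+2)\times m$ matrix whose rows are the $m$ coordinate vectors and the unit vectors $n_i=(y_0-q_i)/\ell_i$. Let $V=\{v\in\R^m:\|Av\|_\infty\le\delta\}$. Vaaler's theorem \cite{Vaa} states that every $m$-dimensional linear subspace of $\R^k$ meets the cube $[-\delta,\delta]^k$ in a set of $m$-volume at least $(2\delta)^m$. Since $A^{\mathsf T}A$ has trace $2m+2$, its determinant is at most $4^m$. Thus
\[
\vol V\ge\frac{(2\delta)^m}{\sqrt{\det A^{\mathsf T}A}}\ge\delta^m .
\]

Let $y=y_0+v$ with $v\in V$. Then $|v|\le\sqrt m\,\delta$, so $y\in B(0,4/3)$, and
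\[
\ell_i-\delta\le\ell_i+\ip{n_i}{v}\le|y-q_i|\le\ell_i+\ip{n_i}{v}+\frac{|v|^2}{2\ell_i}\le\ell_i+2\delta .
\]
It follows that each $p_i$ lies in $B_\M(x_y,3/2)$, and that
\[
R-\delta-3\xi_0\le D_{p_i}\le R+3\delta+3\xi_0 .
\]
Since $d(x,x_y)\le\sqrt m\,\delta+\xi_0$, every $D_p$ is at least $R-\sqrt m\,\delta-2\xi_0$. Finally, $D_{p_i}\ge3\mu_0/10-3\delta\ge\rho_0+r$ by \eqref{eq:small}. So the $D_{p_i}$ form an $(s,r)$-tie, which proves the claim.

By Fubini's theorem and \eqref{eq:ball},
\[
\delta^m\Pr(E_z)\le\int_{B(0,4/3)}\Pr(\Theta(y))\,dy\le15\Big(\frac6{\sqrt m}\Big)^m\Big(\frac{275\,m\lambda\delta}{\rho_0}\Big)^{m+1}.
\]
This is the stated bound.
\end{proof}

For the second bound we do take a union over $(m+2)$-tuples. The point is to find an approximate centre of the tuple that does not depend on one of its members.

\begin{lem}[Freeing one point]\label{lem:B}
We have
\[
\Pr(E_z)\le8960\,m\,384^mN^{m+2}\frac{\delta}{\rho_0\mu_0^2}.
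\]
\end{lem}

\begin{proof}
Tile $\R^m$ by closed cubes of diameter $1/4$. The cubes that contain a point of norm at most $1+\xi_0$ lie in $B(0,4/3)$, so by \eqref{eq:ball} there are at most $24^m$ of them.

Suppose $E_z$ occurs, and let $C$ be a cube containing $y_0$. By \eqref{eq:ell}, the numbers $\ell_i^2$ differ by at most $3\delta$. Hence the compact polytope
\[
\big\{(y,b)\in C\times\R:\ b\le|q_i|^2-2\ip{q_i}{y}\le b+3\delta\ \text{ for }1\le i\le m+2\big\}
\]
is not empty. It is defined by $4m+4$ inequalities. It has a vertex $(y^*,b^*)$, which is the unique solution of $m+1$ of them taken as equations.

Call a choice of the cube, of the $m+2$ points of $\pts_z$, and of the $m+1$ inequalities a \emph{pattern}. There are at most $24^mN^{m+2}16^{m+1}$ patterns. Fix one. There is an index $i$ that appears in none of its $m+1$ equations. Condition on all $X_p$ with $p\ne p_i$. This fixes the equations, and so fixes the only possible value of $(y^*,b^*)$.

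If the pattern arises as above, then $\beta=b^*+|y^*|^2$ satisfies $\beta\le|y^*-q_j|^2\le\beta+3\delta$ for all $j$. Since $|q_1-q_2|\ge3\mu_0/5-\xi_0$, this forces $\beta\ge\mu_0^2/16$, by \eqref{eq:small}. So $|y^*-q_i|$ lies in $[\sqrt\beta,\sqrt\beta+6\delta/\mu_0]$. Also $|y^*-q_i|\le\ell_i+1/4\le3/2$. Therefore $x^*=\varphi_z^{-1}(y^*)$ lies in $W_{p_i}$, and $|X_{p_i}-\varphi_{p_i}(x^*)|$ differs from $|y^*-q_i|$ by at most $2\xi_0$. We conclude that
\[
|X_{p_i}-\varphi_{p_i}(x^*)|\in[t,t+s],\qquad\text{where}\quad t=\sqrt\beta-2\xi_0\ge\rho_0,\quad s=7\delta/\mu_0 .
\]
Here $x^*$ and $t$ are fixed by the conditioning, and $\kappa s\le1/2$. By Lemma~\ref{lem:growth}, the conditional probability is at most $4\kappa s\le560\,m\delta/(\rho_0\mu_0^2)$. Summing over the patterns gives the result.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crowd}]
If $\delta=2\delta_1$, then Lemma~\ref{lem:A} gives $\Pr(E_z)\le5\sqrt m\,317^{-(m+1)}$. If $\delta=2\delta_2$, then Lemma~\ref{lem:B} and the identity $(m+1)(m+7)-m(m+2)=6m+7$ give
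\[
\Pr(E_z)\le17920\,m\,384^m\,8^{-(6m+7)}\le\frac m{100}\,682^{-m}.
\]
Both bounds are less than $e^{-1}176^{-m}$.
\end{proof}

\subsection{Weights and stability}\label{sec:stability}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Let $\qpts=\varphi_z(\spts\cap W_z)$, let $\Omega\subset\R^m$ be the closed ball of radius $4/3$ about $0$, and let $h=\mu_0\gamma/10$. A \emph{weight} is a vector $w\in[-h,h]^{\qpts}$. Put
\[
\pi^w_q(y)=|y-q|^2+w_q ,
\]
and let $A^w(y)$ be the set of $q\in\qpts$ that minimise $\pi^w_q(y)$. The cells of the Euclidean Delaunay subdivision of $\conv\qpts$ are the sets $\conv A^0(y)$, for $y\in\R^m$.

\medskip\noindent\emph{Step 1: weights create no ties.} We show that for every weight $w$ and every $y\in\Omega$,
\begin{equation}\label{eq:A}
A^w(y)\subset B(y,1.3)\qquad\text{and}\qquad\#A^w(y)\le m+1 .
\end{equation}
Let $x=\varphi_z^{-1}(y)$, and let $q_0$ be any point of $\spts$ nearest to $x$. Then $d(z,q_0)<4/3+\xi_0+5/4<2.9$, so $q_0\in\qpts$. Every $q\in A^w(y)$ satisfies
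\[
|y-q|^2\le|y-q_0|^2+2h\le(5/4+\xi_0)^2+2h<1.3^2 .
\]
If $q\ne q_0$, then $|y-q|+|y-q_0|\ge\mu_0/2-2\xi_0\ge2\mu_0/5$, so $|y-q|-|y-q_0|\le5h/\mu_0=\gamma/2$. In all cases $d(x,q)\le d(x,\spts)+\gamma/2+2\xi_0\le d(x,\spts)+\gamma$. Since $x$ is not $\gamma$-crowded, \eqref{eq:A} follows.

\medskip\noindent\emph{Step 2: proof of (i).} By \eqref{eq:A}, for each $y\in\partial\Omega$ there is a $q\in\qpts$ with $|y-q|<|y|$, and hence $\ip{q}{y}>0$. So $0$ is interior to $\conv\qpts$, and the $m$-cells containing $0$ cover a neighbourhood of $0$. For the same reason the concave function
\[
f(y)=\min_{q\in\qpts}\big(|q|^2-2\ip qy\big)
\]
is negative on $\partial\Omega$. If $0\in\conv A^0(y)$, then averaging over $A^0(y)$ gives $f(y)\ge0$. Since also $f(0)\ge0$, concavity forces $y\in\Omega$. Now (i) follows from \eqref{eq:A}.

\medskip\noindent\emph{Step 3: the simplices persist under all weights.} Let $\sigma\in\T_z$. For each weight $w$ there is a unique point $c_\sigma(w)$ at which the functions $\pi^w_q$, $q\in\sigma$, agree, and it depends continuously on $w$. We show that for every $w$,
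\begin{equation}\label{eq:persist}
|c_\sigma(w)|<1.3\qquad\text{and}\qquad A^w(c_\sigma(w))=\sigma .
\end{equation}
Consider the set of weights for which $c_\sigma(w)\in\Omega$ and $\sigma\subseteq A^w(c_\sigma(w))$. It is closed, and by Step~2 it contains $0$. Each of its members satisfies \eqref{eq:persist}, by \eqref{eq:A} and because $0\in\conv\sigma$. But \eqref{eq:persist} is an open condition that implies membership. The set is therefore open and closed in the cube of weights, so it is the whole cube.

\medskip\noindent\emph{Step 4: proof of (iv).} Let $v=\sum_{q\in\sigma}a_qq$. Since $\sum a_q=0$, every weight $w$ satisfies
\[
0=\sum_{q\in\sigma}a_q\pi^w_q(c_\sigma(w))=\sum_{q\in\sigma}a_q|q|^2-2\ip v{c_\sigma(w)}+\sum_{q\in\sigma}a_qw_q .
\]
Choose $w$ with $w_q=h\operatorname{sign}(a_q)$ on $\sigma$, and subtract the identities for $w$ and $-w$. This gives
\[
h\sum_{q\in\sigma}|a_q|=\ip v{c_\sigma(w)-c_\sigma(-w)}\le2.6\,|v| .
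\]

\medskip\noindent\emph{Step 5: proof of (ii).} For $y\in\Omega$ and $x=\varphi_z^{-1}(y)$, define
\[
w_q(y)=\min\{d(x,q),2\}^2-\min\{|y-q|,2\}^2 .
\]
Then $|w_q(y)|\le4\xi_0\le h$, so $w(y)$ is a weight, and it depends continuously on $y$. We have $\pi_q^{w(y)}(y)\ge\min\{d(x,q),2\}^2$, with equality whenever $|y-q|\le2$. In particular, equality holds for the points of $\spts$ nearest to $x$, which all lie in $\qpts$ by Step~1. Therefore
\begin{equation}\label{eq:nearest}
A^{w(y)}(y)\text{ is the set of points of $\spts$ nearest to }\varphi_z^{-1}(y).
\end{equation}
For $\sigma\in\T_z$, the continuous map $y\mapsto c_\sigma(w(y))$ sends $\Omega$ into $B(0,1.3)$. By Brouwer's theorem it has a fixed point $y$. By \eqref{eq:persist} and \eqref{eq:nearest}, $\varphi_z^{-1}(y)$ is a Delaunay centre of $\sigma$.

\medskip\noindent\emph{Step 6: proof of (iii).} Let $y\in\Omega$ be the image of the given Delaunay centre, and let $w=w(y)$. By \eqref{eq:nearest}, $\tau\subseteq A^w(y)$. There are convex combinations of $\tau$ with all coefficients positive that are arbitrarily close to $0$. By (i), one of them, say $u$, lies in $\conv\sigma$ for some $\sigma\in\T_z$. Let $y'=c_\sigma(w)$, and consider the affine function
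\[
\ell(v)=|y'-v|^2-|y-v|^2-\min_q\pi^w_q(y')+\min_q\pi^w_q(y).
\]
Then $\ell\le0$ on $A^w(y')=\sigma$, so $\ell(u)\le0$. On $\tau$ we have $\ell\ge0$, with equality only at points of $\sigma$. Since all coefficients of $u$ are positive, $\tau\subseteq\sigma$.
\end{proof}

\subsection{The centre of mass map}\label{sec:bary}

We now prove Theorem~\ref{thm:riem}. After rescaling, $\eps=1$, $\inj(\M)\ge4$ and $\Lambda\le2^{-9}\theta$. Let $W_z=B_\M(z,3)$ and $\varphi_z=\exp_z^{-1}$, with $T_z\M$ identified isometrically with $\R^m$.

\begin{lem}[Normal coordinates]\label{lem:rauch}
For $x,y\in W_z$ we have $d(x,y)\le(1+4\Lambda)|\varphi_z(x)-\varphi_z(y)|$. If $d(z,x)+d(z,y)+d(x,y)<8$, then also $|\varphi_z(x)-\varphi_z(y)|\le(1+4\Lambda)d(x,y)$. In particular, Hypotheses~\ref{hyp:charts} hold with $\xi_0=8\Lambda$.
\end{lem}

\begin{proof}
The map $\exp_z$ is a diffeomorphism on $B(0,4)$. By the Rauch comparison theorem, the singular values of its differential lie between $\sin(s)/s$ and $\sinh(s)/s$, where $s=4\sqrt\Lambda\le1$. They therefore lie between $(1+4\Lambda)^{-1}$ and $1+4\Lambda$. For the first inequality, apply this along the segment from $\varphi_z(x)$ to $\varphi_z(y)$. For the second, apply it along a minimising geodesic from $x$ to $y$, which stays in $B_\M(z,4)$ by the perimeter condition. That condition holds whenever $d(x,y)\le2$, and the last assertion follows.
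\end{proof}

Since $8\Lambda\le\theta/40$, Theorems~\ref{thm:pert} and~\ref{thm:complex} apply. Write $K=\Del(\pts')$. We use Lemma~\ref{lem:stable} with $\spts=\pts'$ and $\gamma=\delta_0$.

We need Afsari's form \cite[Theorem~2.1]{Afs} of Karcher's theorem \cite{Kar}. Suppose finitely many points $q$ lie in $B_\M(c,r)$, where $r<\frac12\min\{\inj(\M),\pi/\sqrt\Lambda\}$, and let $b_q\ge0$ with $\sum b_q=1$. Then $\sum b_q\,d(\cdot,q)^2$ has a unique minimiser on $\M$. It lies in $B_\M(c,r)$, and it is the only point $x$ of that ball with
\begin{equation}\label{eq:karcher}
\sum_qb_q\exp_x^{-1}(q)=0 .
\end{equation}
This applies to every simplex of $K$, with $c$ any Delaunay centre and with $r=5/4$ or $r=4/3$. We represent a point of $|K|$ by its barycentric coordinates $b$, and define $H(b)$ to be the minimiser. The map $H$ is continuous because the minimiser is unique and $\M$ is compact.

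\begin{proof}[Proof of Theorem~\ref{thm:riem}(a)]
Let $x\in\M$, and choose $\sigma\in\T_x$. Since $0\in\conv\varphi_x(\sigma)$, there is a $b$ supported on $\sigma$ that satisfies \eqref{eq:karcher}. By Lemma~\ref{lem:stable}(ii), $\sigma\in K$, and $\sigma$ has a Delaunay centre $c$ with $x\in B_\M(c,4/3)$. Hence $H(b)=x$, and $H$ is surjective.

Suppose $H(b)=x$, and let $\tau\in K$ be the support of $b$. Any Delaunay centre of $\tau$ lies in $B_\M(x,5/4)$, and \eqref{eq:karcher} holds. By Lemma~\ref{lem:stable}(iii), $\varphi_x(\tau)$ is a non-degenerate simplex of the Euclidean Delaunay subdivision in the chart $\varphi_x$, and $0$ lies in its relative interior. Only one cell of a subdivision has this property. So $x$ determines $\tau$, and then \eqref{eq:karcher} determines $b$. Thus $H$ is a continuous bijection between compact Hausdorff spaces, and hence a homeomorphism.
\end{proof}

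The next argument follows the distortion estimates of \cite{DVW,vDGW}, with Lemma~\ref{lem:stable}(iv) in place of a thickness bound.

\begin{proof}[Proof of Theorem~\ref{thm:riem}(b)]
Let $\eta=2^{15}\Lambda/\theta^2\le1/2$. Let $b$ be a point of an $m$-simplex $\sigma=\{q_0,\dots,q_m\}$ of $K$, and put $x=H(b)$ and $v_i=\varphi_x(q_i)$. By Lemma~\ref{lem:stable}(iii), $\sigma\in\T_x$. On the tangent space $\{a:\sum a_i=0\}$ of the simplex, consider the quadratic forms
\[
g_x(a)=\Big|\sum_ia_iv_i\Big|^2=-\frac12\sum_{i,j}a_ia_j|v_i-v_j|^2,\qquad
\gpl(a)=-\frac12\sum_{i,j}a_ia_j\,d(q_i,q_j)^2 .
\]
The points $x,q_0,\dots,q_m$ lie in a ball of radius $5/4$, so Lemma~\ref{lem:rauch} gives
\[
\big||v_i-v_j|^2-d(q_i,q_j)^2\big|\le9\Lambda(5/2)^2\le57\Lambda .
\]
With Lemma~\ref{lem:stable}(iv) we obtain
\begin{equation}\label{eq:forms}
|g_x(a)-\gpl(a)|\le\frac{57}2\Lambda\|a\|_1^2\le\frac{57\cdot26^2\Lambda}{2\theta^2}\,g_x(a)\le0.6\,\eta\,g_x(a).
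\end{equation}
So $\gpl$ is positive definite, and it makes $\sigma$ a Euclidean simplex with edge lengths $d(q_i,q_j)$. These structures agree on common faces, and $\dpl$ is the resulting length metric.

Let $G=\sum_ib_i\operatorname{Hess}_x\frac12d(\cdot,q_i)^2$. By the Hessian comparison theorem, the eigenvalues of $G$ lie between $s\cot s$ and $s\coth s$, where $s=\frac52\sqrt\Lambda$. Hence $\|G-I\|\le4\Lambda$. The implicit function theorem, applied to \eqref{eq:karcher}, shows that $H$ is smooth on the closed simplex, with $G\,dH(a)=\sum a_iv_i$. Since $4\Lambda\le2^{-13}\eta$, inequality \eqref{eq:forms} yields
\[
(1-\eta)\sqrt{\gpl(a)}\le|dH(a)|\le(1+\eta)\sqrt{\gpl(a)} .
\]
The upper bound shows that $H$ is $(1+\eta)$-Lipschitz. Every point of $|K|$ sufficiently close to $b$ shares an $m$-simplex with $b$, and $H^{-1}$ is continuous. So the lower bound shows that the pointwise Lipschitz constant of $H^{-1}$ is everywhere at most $(1-\eta)^{-1}$. Following minimising geodesics of $\M$, we conclude that $H^{-1}$ is $(1-\eta)^{-1}$-Lipschitz.
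\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riem}(c)]
Now $\eta\le2^{-9}\theta$. Transfer $\dpl$ by $H$ to a metric $d'$ on $\M$. By (b), $|d-d'|\le\eta d'$, so $\min\{d,2\}$ and $\min\{d',2\}$ differ by at most $3\eta$. Also, $W_z$ contains the $d'$-ball of radius $2.9$ about $z$. Thus the same charts $\varphi_z$ satisfy Hypotheses~\ref{hyp:charts} for $d'$, with $\xi_0=8\Lambda+3\eta\le\theta/80$.

For $d'$, the set $\pts'$ is $(\mu_0/2)$-separated and $(5/4)$-dense. It is $(\delta_0/2)$-uncrowded because $\delta_0/2+6\eta\le\delta_0$. So Lemma~\ref{lem:stable} applies to $d'$ with $\gamma=\delta_0/2$. The families $\T_p$ depend only on the charts and the points. By \eqref{eq:star}, the Delaunay complexes of $\pts'$ for $d$ and $d'$ have the same stars, and so they are equal.
\end{proof}

\subsection{A persistent obstruction}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
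Put $a=\eps/4$ and $\nu=10^{-5}$, so that $10^{-7}\eps^3\le\nu a^3$. Implied constants depend only on $m$, and $a$ is taken sufficiently small. Near a point $o\in\M$, use normal coordinates $(y,z)$, with $y=(t,s)\in\R^2$ on the sphere and $z\in\R^{m-2}$ on the torus. For coordinates of size $O(a)$, the standard expansion of the distance in normal coordinates reads
\begin{equation}\label{eq:expand}
d\big((y,z),(\tilde y,\tilde z)\big)^2=|y-\tilde y|^2+|z-\tilde z|^2-\tfrac13\det(y,\tilde y)^2+O(a^5).
\end{equation}

Let $z_1,\dots,z_{m-1}$ be the vertices of a regular simplex in $\R^{m-2}$ with $\sum z_j=0$ and $|z_j|^2=a^2-a^4/300$. Define $m+1$ \emph{special} points by
\[
q_j=(0,z_j),\qquad p_\pm=\big((0,\pm a),0\big).
\]
Let $\pts$ consist of these points and a maximal $a$-separated subset of $\M\setminus B_\M(o,2a)$. Then $\pts$ is $a$-separated and $3a$-dense, so it is a $(1/4,\eps)$-net. Let $\pts'$ be a $\nu a^3$-perturbation of $\pts$, and let $\tau=\{q_1',\dots,q_{m-1}'\}$.

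We use two observations. If $d(x,o)\le7a$, then the perturbation changes the squared distance from $x$ to a special point by at most $17\nu a^4$. If $d(x,o)\le a/8$, then $x$ is strictly closer to every perturbed special point than to any other point of $\pts'$.

First, $\tau\in\Del(\pts')$. Since the metric is a product, the condition that $x=(0,z)$ be equidistant from the $q_j'$ is a linear system in $z$. Its matrix is $O(a^3)$-close to the matrix with rows $2(z_j-z_1)$, $j\ge2$, whose inverse has norm $O(1/a)$. Its right-hand side is $O(a^4)$. So there is a solution with $|z|=O(a^3)$. Averaging over $j$, and using $34\nu<1/300$, we find that this point satisfies
\[
d(x,q_j')^2\le|z|^2+a^2-\frac{a^4}{300}+17\nu a^4<|z|^2+a^2-17\nu a^4\le d(x,p_\pm')^2 .
\]
Thus $x$ is a Delaunay centre of $\tau$.

Next, let $x=((t,s),z)$ be any Delaunay centre of $\tau$. By density, $d(x,o)\le7a$. Equidistance from the $q_j'$ gives $2|\ip z{z_j-z_k}|\le34\nu a^4$ for all $j$ and $k$, so $|z|=O(a^3)$. We also have $d(x,q_j)^2\le d(x,p_\pm)^2+34\nu a^4$. Averaging this over $j$ and using \eqref{eq:expand} for both signs, we obtain
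\[
2a|s|+\frac{a^2t^2}3\le\frac{a^4}{300}+34\nu a^4+O(a^5)\le\frac{a^4}{243}.
\]
Hence $|t|\le a/9$ and $|s|\le a^3$, and so $d(x,o)\le a/8$. It follows that every Delaunay simplex containing $\tau$ is a subset of $\sigma=\tau\cup\{p_+',p_-'\}$, which has $m+1$ points.

In a triangulation of a closed $m$-manifold, every simplex lies in an $m$-simplex, and every $(m-1)$-simplex lies in two. The first property would force $\sigma\in\Del(\pts')$. But then its facet $\tau\cup\{p_+'\}$ would lie in only one $m$-simplex.
\end{proof}

\phantomsection
\end{document}
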